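# A short proof of the excess theorem for spherical 2-designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurihara's excess theorem bounds the mean excess of a spherical 2-design in terms of its distance distribution, with equality exactly for Q-polynomial association schemes. The difficult part is the equality case, which was proved by downward induction along a three-term recurrence. We replace that induction by one observation: in the equality case, averaging a polynomial function over the shells around a point does not raise its degree. The resulting proof is self-contained and uses only elementary linear algebra. It also shows that the 2-design hypothesis can be dropped.

## 1. The theorem

Let $X\subset\mathbb R^m$ be a set of $n\ge2$ points with $x\cdot x=m$ for all $x\in X$. Suppose that $X$ is an *$s$-distance set*, so that
$$T=\{x\cdot y: x,y\in X\}$$
has $s+1$ elements. For $\alpha\in T$, let $A_\alpha$ be the $0/1$ matrix of the relation $x\cdot y=\alpha$, and let $\kappa_\alpha$ be the number of ordered pairs in this relation. Then $m=\max T$ and $A_m=I$.

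The set $X$ is a *spherical 2-design* if every polynomial of degree at most 2 has the same average on $X$ as on the sphere. Explicitly, this means
$$\sum_{x\in X}x=0,\qquad \frac1n\sum_{x\in X}xx^{\mathsf T}=I_m. \tag{1}$$

**Excess.** Let $V_k\subseteq\mathbb R^X$ be the space of restrictions to $X$ of polynomials on $\mathbb R^m$ of degree at most $k$, and put $V_{-1}=0$. This is the space $\mathrm{Pol}_k(X)$ of [8], since every linear form agrees on $X$ with a combination of the forms $y\mapsto a\cdot y$ with $a\in X$.

Let $F_k$ be the orthogonal projection of $\mathbb R^X$ onto
$$\mathrm{Harm}_k=V_k\cap V_{k-1}^{\perp}.$$
The *excess* of $x$ is $m_s(x)=n(F_s)_{xx}$, so the mean excess is $\operatorname{tr}F_s$.

**Predegree polynomials.** For $p,q\in\mathbb R[t]$ put
$$\langle p,q\rangle=\frac1{n^2}\sum_{\alpha\in T}\kappa_\alpha\,p(\alpha)q(\alpha).$$
This form is positive definite on polynomials of degree at most $s$. The *predegree polynomials* $q_0,\dots,q_s$ are its orthogonal polynomials, normalized by
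$$\deg q_i=i,\qquad \langle q_i,q_j\rangle=\delta_{ij}\,q_i(m).$$
The normalization is possible because an orthogonal polynomial $p$ of degree at most $s$ cannot vanish at $m$. Indeed, if $p=(m-t)r$, then $\langle p,r\rangle=0$ forces $r$ to vanish at the $s$ points of $T\setminus\{m\}$, although $\deg r<s$.

**Schemes.** A *symmetric association scheme* on $X$ is a family of nonzero symmetric $0/1$ matrices that contains $I$, sums to the all-one matrix $J$, and spans a space closed under matrix multiplication. It is *Q-polynomial with respect to $F_0,\dots,F_s$* if these are the primitive idempotents of that algebra and each $nF_i$ is obtained by applying a polynomial of degree $i$ entrywise to $nF_1$.

**Theorem** (Kurihara [8, Theorem 4.1]). *Let $X$ be a spherical 2-design that is an $s$-distance set. Then*
$$\operatorname{tr}F_s=\frac1n\sum_{x\in X}m_s(x)\le q_s(m).$$
*Equality holds if and only if $X$ carries an association scheme that is Q-polynomial with respect to $F_0,\dots,F_s$.*

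Kurihara also assumes $V_{s-1}\ne\mathbb R^X$, written there as $S=s$. We do not use this assumption.

## 2. Previous work and what is new

The theorem is dual to the spectral excess theorem for graphs, due to Fiol and Garriga [6]. Short proofs of the graph theorem were given by van Dam [2] and by Fiol, Gago and Garriga [5], and a Laplacian version by van Dam and Fiol [3].

The only earlier proof of the spherical theorem that I know is Kurihara's, which dualizes [5]. It first obtains the inequality by projecting $F_s$ onto the span of the $A_\alpha$. In the equality case this identifies $nF_s$ with the matrix $(q_s(x\cdot y))_{x,y}$.

The main work [8, Lemma 4.2] is to make the same identification for every $F_i$. This is done by downward induction, using the three-term recurrence of the $q_i$ and the nonvanishing of its lower coefficients. Each stage treats harmonic functions of higher, lower and equal degree separately. The converse uses a spanning theorem for zonal polynomials from Godsil [7].

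**The new ingredient is Step 2 below**, which handles all $i$ at once by looking at the leading term of one polynomial. It needs no recurrence, no induction and no division into cases. The converse becomes a short trace computation, so the spanning theorem is not needed either. Section 4 adds a version for arbitrary spherical sets and a positive semidefiniteness criterion, which I have not seen elsewhere.

The other ingredients are known. Identity (3) and Step 1 are condensed forms of computations in [3, 5, 8]. Building the idempotents of a scheme as entrywise polynomials in a Gram matrix goes back to Delsarte, Goethals and Seidel [4]. Multiples of the top orthogonal polynomial also occur in the graph literature, where "conjugate polynomials" express the lower orthogonal polynomials as such multiples (see [1, 2]). Step 2 does not need those expressions.

## 3. Proof of the theorem

For $p\in\mathbb R[t]$, let $[p]$ be the symmetric matrix with entries
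$$[p]_{xy}=\tfrac1n\,p(x\cdot y).$$
Its columns lie in $V_k$ whenever $\deg p\le k$. Directly from the definitions,
$$\operatorname{tr}[p]=p(m),\qquad \operatorname{tr}([p][q])=\langle p,q\rangle. \tag{2}$$

Put $E_i=[q_i]$ and $\mathcal A=\operatorname{span}\{A_\alpha:\alpha\in T\}$. By (2), the $s+1$ matrices $E_i$ form an orthogonal basis of $\mathcal A$ for the trace inner product. The coefficient of $E_i$ in $I\in\mathcal A$ is $\operatorname{tr}E_i/\operatorname{tr}E_i^2=1$, so
$$E_0+\dots+E_s=I. \tag{3}$$
In particular $V_s=\mathbb R^X$, and hence also $F_0+\dots+F_s=I$.

### Step 1. The inequality

For $i<s$ the columns of $E_i$ lie in $V_{s-1}$, so $F_sE_i=0$. Thus (3) gives $F_sE_s=F_s$. In the Frobenius norm,
$$\|E_s-F_s\|^2=\operatorname{tr}E_s^2-2\operatorname{tr}F_s+\operatorname{tr}F_s=q_s(m)-\operatorname{tr}F_s. \tag{4}$$
This proves the inequality, and shows that equality holds exactly when $E_s=F_s$.

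### Step 2. If $E_s=F_s$, then $E_iV_k=0$ for $0\le k<i\le s$

Fix $f\in V_k$ and $x\in X$. Average $f$ over the shells around $x$: let $g$ be the polynomial of degree at most $s$ with
$$g(\alpha)=\frac{n}{\kappa_\alpha}\sum_{y\in X:\;x\cdot y=\alpha}f(y)\qquad(\alpha\in T).$$
Here we divide by the mean shell size $\kappa_\alpha/n$, and an empty sum is $0$. For every $p\in\mathbb R[t]$ we then have
$$\langle g,p\rangle=\frac1n\sum_{y\in X}p(x\cdot y)f(y). \tag{5}$$

We claim that $\deg g\le k$. Suppose instead that $d=\deg g>k$. The function $h(y)=(x\cdot y)^{s-d}f(y)$ lies in $V_{s-d+k}\subseteq V_{s-1}$, so $E_s=F_s$ annihilates it. By (5),
$$0=(E_sh)(x)=\langle g,\,t^{s-d}q_s\rangle=\langle t^{s-d}g,\,q_s\rangle .$$
But $t^{s-d}g$ has degree exactly $s$, so it is not orthogonal to $q_s$. This proves the claim.

For $i>k$, equation (5) now gives $(E_if)(x)=\langle g,q_i\rangle=0$.

### Step 3. Equality gives a Q-polynomial scheme

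Assume equality. The range of $E_i$ lies in $V_i$. It is also orthogonal to $V_{i-1}$, by Step 2 and the symmetry of $E_i$. So it lies in $\mathrm{Harm}_i$, and multiplying (3) on the left by $F_i$ gives
$$E_i=F_i\qquad(0\le i\le s).$$

Thus $\mathcal A$ has a basis of mutually orthogonal projections. It is therefore closed under multiplication, and the $A_\alpha$ form an association scheme with primitive idempotents $F_0,\dots,F_s$.

Finally, $n(F_i)_{xy}=q_i(x\cdot y)$. Since $q_1$ is an invertible affine map, $nF_i$ is obtained by applying the degree-$i$ polynomial $q_i(q_1^{-1}(t))$ entrywise to $nF_1$. So the scheme is Q-polynomial.

### Step 4. A Q-polynomial scheme gives equality

By (1), the coordinate functions divided by $\sqrt n$ form an orthonormal basis of $\mathrm{Harm}_1$. Hence $F_1=[t]$.

If $X$ carries a scheme that is Q-polynomial with respect to $F_0,\dots,F_s$, it follows that $F_i=[v_i]$ with $\deg v_i=i$. Then $\operatorname{tr}(E_sF_i)=\langle q_s,v_i\rangle=0$ for $i<s$. Using $F_sE_s=F_s$ from Step 1, we get
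$$q_s(m)=\operatorname{tr}E_s=\sum_{i=0}^s\operatorname{tr}(E_sF_i)=\operatorname{tr}(E_sF_s)=\operatorname{tr}F_s .$$
This completes the proof. ∎

## 4. A by-product

This section is not needed for the theorem. The design condition (1) was used only to identify $F_1$ in Step 4, and it can be removed. The equality case can also be tested on one explicit matrix. Put $Z(t)=\prod_{\alpha\in T}(t-\alpha)$.

**Corollary.** *Let $X$ be any $s$-distance set as in Section 1, not necessarily a design. Then $\operatorname{tr}F_s\le q_s(m)$, and the following are equivalent.*

- *(a) $\operatorname{tr}F_s=q_s(m)$.*
- *(b) The $A_\alpha$ form an association scheme that is Q-polynomial with respect to $F_0,\dots,F_s$.*
- *(c) The matrix $\Bigl(\dfrac{1}{\kappa_{x\cdot y}\,Z'(x\cdot y)}\Bigr)_{x,y\in X}$ is positive semidefinite.*

*Proof.* Steps 1–3 give the inequality and (a)⇒(b).

Assume (b). The matrix $[t]$ lies in $\mathcal A=\operatorname{span}\{F_i\}$ and has range in $V_1$, so $[t]=aF_0+bF_1$ for some scalars $a,b$. Here $F_0=[1]$, and $b\neq0$ because $|T|\ge2$. Thus $F_1=[(t-a)/b]$, and the rest of Step 4 gives (a).

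It remains to prove (a)⇔(c). By Lagrange interpolation, if $\deg p\le s$, then $\sum_{\alpha\in T}p(\alpha)/Z'(\alpha)$ is the coefficient of $t^s$ in $p$. So the polynomial $w$ of degree at most $s$ with $w(\alpha)=1/(\kappa_\alpha Z'(\alpha))$ on $T$ is orthogonal to all polynomials of degree less than $s$. Since $w(m)>0$, it is a positive multiple of $q_s$. Hence (c) says that $E_s$ is positive semidefinite. By (4), this follows from (a).

Conversely, let $E_s$ be positive semidefinite and let $0\le j<s$. As $u$ runs over the $m^j$ functions $x\mapsto x_{a_1}\cdots x_{a_j}$, counted with repetition,
$$\sum_u u^{\mathsf T}E_su=\frac1n\sum_{x,y\in X}q_s(x\cdot y)(x\cdot y)^j=n\langle q_s,t^j\rangle=0 .$$
Each term on the left is nonnegative, so each vanishes, and therefore $E_su=0$. Thus $E_sV_{s-1}=0$. It follows that $E_s=E_sF_s=(F_sE_s)^{\mathsf T}=F_s$, which gives (a). ∎
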